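\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\opH}{\mathsf{H}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\newenvironment{proof}{\noindent{\sl Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On deformations of a critical sphere: an elementary proof of the
Exner--Fraas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Exner and Fraas showed that a critical attractive $\delta$
interaction on a sphere in $\R^3$ acquires a bound state under a small radial
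deformation that preserves the area. We prove this with one explicit trial
function and the Poincar\'e inequality on the sphere. The argument needs neither
a resolvent formula nor a perturbation series for the resonance, and it has no
degenerate case. It applies to all non-spherical surfaces in a fixed $C^1$
neighborhood of the sphere. We also give short proofs of the accompanying
capacity theorem and of the failure of the result for large deformations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The ability of a singular interaction to bind a particle depends on the shape of
its support. For an attractive $\delta$ interaction of constant strength on a
planar loop of given length, the circle binds most weakly \cite{ex, ehl}. In
three dimensions a weak interaction on a closed surface $\A$ does not bind at
all, and one may ask instead how the shape of $\A$ affects the coupling at which
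$-\Delta-\alpha\delta(x-\A)$ gets its first eigenvalue.

Exner and Fraas \cite{ef} found that, at fixed area, small radial deformations of
a sphere lower this critical coupling, whereas large ones can raise it. They also
proved a global bound in terms of capacity. To obtain the local theorem they
characterize criticality by a positive zero-energy solution, expand this solution
in the deformation parameter, and solve the matching conditions in spherical
harmonics. The resulting second-order term vanishes on harmonics of degree one.
That case is settled by a fourth-order computation, of which only the outcome is
recorded. We are not aware of another proof.

The purpose of this note is to give a simpler one. The theorem is an upper bound
on an infimum, so a trial function suffices. We take the radial profiles $r^2$
and $r^{-3}$, which describe the response to a deformation of degree two, and use
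them for \emph{every} deformation. The energy is then an elementary integral
involving only the radial function of the surface and its gradient, and the
Poincar\'e inequality decides the sign. Since the error in this estimate is
uniform, we are free to move the origin to the centroid, which removes the
degenerate case.

Two ingredients are borrowed. The profiles and their coefficients are the
degree-two case of the first-order solution in \cite{ef}. Centering a nearly
spherical body so as to gain in the Poincar\'e inequality is the method of
Fuglede \cite{fug}. Local optimality of the ball in related one-sided problems,
under a volume constraint, is studied in \cite{fnt, bun}.

Sections~\ref{sec:prelim} and \ref{sec:crit} fix the notation, and
Section~\ref{sec:result} states the results. The capacity theorem is proved in
Section~\ref{sec:capacity}. The proof of the local theorem, which is our main
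point, occupies Section~\ref{sec:local} and can be read directly after the
statement. Section~\ref{sec:global} treats large deformations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surface interactions}
\label{sec:prelim}

By a closed surface $\A\subset\R^3$ we mean the smooth boundary of a bounded open
set with connected exterior. We write $\nu$ for its surface measure and
$S=\nu(\A)$ for its area. For a bounded measurable function $\alpha>0$ on $\A$,
the quadratic form
$$
\fQ_\alpha[\phi]=\int_{\R^3}|\nabla\phi|^2\,\dd x-\int_\A\alpha|\phi|^2\,\dd\nu\,,
\qquad \phi\in H^1(\R^3)\,,
$$
is closed and bounded below, and the associated self-adjoint operator
$\opH_\alpha$ has essential spectrum $[0,\infty)$; see \cite{beks, bll}. Thus
$\opH_\alpha$ has a negative eigenvalue exactly when $\fQ_\alpha$ takes a
negative value. As in \cite{ef}, we split $\alpha=[\alpha]\hat\alpha$ into the
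\emph{strength} $[\alpha]=\int_\A\alpha\,\dd\nu$ and the \emph{relative density}
$\hat\alpha$, whose integral is one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical strength}
\label{sec:crit}

For fixed $\hat\alpha$, a negative eigenvalue is present if and only if
$[\alpha]$ exceeds the \emph{critical strength}
\begin{equation}
\label{rayleigh}
[\hat\alpha]_c=\inf_\phi\,
\frac{\int_{\R^3}|\nabla\phi|^2\,\dd x}{\int_\A\hat\alpha\,\phi^2\,\dd\nu}\,,
\end{equation}
the infimum being over real $\phi\in H^1(\R^3)$ with nonzero trace. Below this
threshold $\fQ_\alpha$ dominates a positive multiple of $\int|\nabla\phi|^2$, so
by Hardy's inequality it stays nonnegative under small compactly supported
perturbations. Hence (\ref{rayleigh}) is also the critical strength in the sense
of \cite{ef}.

Any Lipschitz function $u$ with $\nabla u\in L^2$ and $u=\OO(|x|^{-1})$ at
infinity may be used in (\ref{rayleigh}). Indeed, if $\chi\in C_0^\infty(\R^3)$
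equals one near the origin, then $u_L=\chi(\cdot/L)u$ belongs to $H^1$, agrees
with $u$ on $\A$ for large $L$, and satisfies $\nabla u_L\to\nabla u$ in $L^2$.

The quantities to be compared are the \emph{interaction radius} and the
\emph{surface radius},
$$
\overline{[\hat\alpha]}_c=\frac{[\hat\alpha]_c}{4\pi}\,,\qquad
\overline S=\sqrt{\frac{S}{4\pi}}\,.
$$
For the constant density $\hat\alpha=1/S$ we denote the critical value of the
coupling by $\alpha_c=[\hat\alpha]_c/S$. Then
\begin{equation}
\label{alphac}
\alpha_c=\inf_\phi\,
\frac{\int_{\R^3}|\nabla\phi|^2\,\dd x}{\int_\A\phi^2\,\dd\nu}\,,
\qquad
\frac{\overline{[\hat\alpha]}_c}{\overline S}=\alpha_c\overline S\,,
\end{equation}
and the last number is invariant under translations and dilations of $\A$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:result}

We begin with the global statement of \cite{ef}. Let $C$ be the capacity of $\A$
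and $\sigma$ the equilibrium density of a unit charge on it; the definitions are
recalled in the next section.

\begin{theorem}
\label{thm:capacity}
Let $\A$ be a closed surface.
\begin{itemize}
\item[(a)] The coupling $\alpha=4\pi C\sigma$ is critical, that is,
$\overline{[\sigma]}_c=C$.
\item[(b)] Every relative density, and in particular the constant one, satisfies
$\overline{[\hat\alpha]}_c\le C$.
\end{itemize}
\end{theorem}

On a sphere $\sigma=1/S$ and $C=\overline S$, so part (a) gives
$\alpha_c\overline S=1$. To describe nearby surfaces we write $x=r\omega$ with
$\omega\in\Sph$. For a function $\eta$ on $\Sph$, the symbol $\nabla\eta$ means
the spherical gradient, and
$\|\eta\|_{C^1}=\|\eta\|_\infty+\|\nabla\eta\|_\infty$.

\begin{theorem}
\label{thm:local}
There is an absolute constant $\delta_0>0$ with the following property. If a
closed surface is given by $r=r_0(1+\eta(\omega))$ with
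$\|\eta\|_{C^1}\le\delta_0$ and is not a sphere, then the constant density on it
satisfies
\begin{equation}
\label{main}
\overline{[\hat\alpha]}_c<\overline S\,.
\end{equation}
In particular, if $\rho$ is a smooth non-constant function on $\Sph$, then
(\ref{main}) holds for the surface $r=r_0(1+\epsilon\rho(\omega))$ for all
sufficiently small $\epsilon>0$.
\end{theorem}

The second assertion is the local theorem of \cite{ef}. There $\rho$ is called
nonzero, which has to be read as non-constant, since a constant $\rho$ gives
another sphere. By (\ref{alphac}), the inequality (\ref{main}) says that
$\alpha_c<1/\overline S$. Thus the coupling that is critical for the sphere of
the same area produces a negative eigenvalue on the deformed surface.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Capacity and the equilibrium potential}
\label{sec:capacity}

Let $v$ be the continuous function which equals one on and inside $\A$, is
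harmonic outside, and vanishes at infinity. It is positive and Lipschitz, and
$v=\OO(r^{-1})$, $\nabla v=\OO(r^{-2})$. The capacity and the equilibrium density
are defined through its exterior normal derivative,
$$
-\frac{\partial v}{\partial n_e}=4\pi C\sigma\,,\qquad \int_\A\sigma\,\dd\nu=1\,;
$$
see \cite{ps}. Hopf's lemma gives $\sigma>0$. By Green's formula,
$\int|\nabla v|^2\,\dd x=4\pi C$ and $-\Delta v=4\pi C\sigma\nu$ as distributions
on $\R^3$. We shall use the classical Jacobi--Picone inequality in the following
form.

\begin{lemma}
\label{lem:picone}
Let $U$ be a positive Lipschitz function on $\R^3$ with $-\Delta U=\mu\nu$, where
$\mu$ is a bounded function on $\A$. Then for all real $\phi\in H^1(\R^3)$,
$$
\int_{\R^3}|\nabla\phi|^2\,\dd x\ \ge\ \int_\A\frac{\mu}{U}\,\phi^2\,\dd\nu\,.
$$
\end{lemma}

\begin{proof}
By density we may take $\phi\in C_0^\infty$. Test the equation with $\phi^2/U$
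and use
$\nabla U\cdot\nabla(\phi^2/U)=|\nabla\phi|^2-|\nabla\phi-\phi\nabla U/U|^2$.
\end{proof}

\noindent{\sl Proof of Theorem~\ref{thm:capacity}:} Inserting $v$ into
(\ref{rayleigh}) gives $[\hat\alpha]_c\le4\pi C$ for every $\hat\alpha$, which is
(b). This is the trial function Payne used for the exterior Steklov problem
\cite{payne}; see also \cite{xiong}. Lemma~\ref{lem:picone} with $U=v$ gives
$[\sigma]_c\ge4\pi C$, and (a) follows. Note that for $\alpha=4\pi C\sigma$ the
form vanishes on the positive function $v$. Hence subtracting any nonzero
potential $W\ge0$ from $\opH_\alpha$ destroys its nonnegativity.
\hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small deformations of a sphere}
\label{sec:local}

We now prove Theorem~\ref{thm:local}. The mean over $\Sph$ is denoted by
$\av{\cdot}$. The letter $c$ and the $\OO$ symbols involve absolute constants
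only.

\medskip
\noindent\emph{Centering.} We may take $r_0=1$. As $\|\eta\|_{C^1}\to0$, the
centroid $a$ of the enclosed body tends to zero. Moreover, uniformly on $\A$,
the length $|x|$ tends to one and the angle between $x$ and the outer normal,
whose tangent is $|\nabla\eta|/(1+\eta)$, tends to zero. The same is therefore
true with $x-a$ in place of $x$. In particular, the radial projection from $a$ is
a local diffeomorphism of the compact connected surface $\A$ to $\Sph$, hence a
covering, hence a diffeomorphism. So $\A$ is also a radial graph about $a$, with
radial function $C^1$-close to one. After a translation and a dilation we may
thus assume that $\A$ is given by
$$
r=R(\omega)=1+h(\omega)\,,\qquad \av{h}=0\,,\qquad \av{R^4\omega}=0\,,
$$
where $\delta:=\|h\|_{C^1}$ is as small as we please if $\delta_0$ is small. The
last condition says that the centroid is at the origin. Put
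$$
M=\av{h^2}\,,\qquad D=\av{|\nabla h|^2}\,.
$$
Both numbers are at most $\delta^2$, and $D>0$ because $\A$ is not a sphere.

Expanding $\av{(1+h)^4\omega}=0$ gives
$|\av{h\omega}|\le cM\le c\delta\sqrt M$. The only eigenvalues of
$-\Delta_{\Sph}$ below $6$ are $0$ and $2$, with orthonormal eigenfunctions $1$
and $\sqrt3\,\omega_j$, $j=1,2,3$. Hence, for small $\delta$,
\begin{equation}
\label{poincare}
D\ \ge\ 6\big(M-3|\av{h\omega}|^2\big)\ \ge\ 5M\,.
\end{equation}

\medskip
\noindent\emph{The trial function.} Let
\begin{equation}
\label{trial}
u(r\omega)=
\begin{cases}
1+f(\omega)\,r^2\,, & r\le R(\omega)\,,\\[2pt]
r^{-1}+g(\omega)\,r^{-3}\,, & r\ge R(\omega)\,,
\end{cases}
\qquad
f=-\frac{h}{4R^2}\,,\quad g=\frac{R^2h(3-h)}{4}\,.
\end{equation}
Both branches equal $1-h/4$ on $\A$, so $u$ is admissible in (\ref{alphac}).
The function $r^2|\nabla u|^2$ equals $(4f^2+|\nabla f|^2)r^4$ inside $\A$ and
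$r^{-2}+6gr^{-4}+(9g^2+|\nabla g|^2)r^{-6}$ outside. Integration in $r$ gives
\begin{equation}
\label{exact}
\frac1{4\pi}\int_{\R^3}|\nabla u|^2\,\dd x=
\Big\langle\frac1R+\frac{2g}{R^3}+\frac{R^5}{5}\big(4f^2+|\nabla f|^2\big)
+\frac{9g^2+|\nabla g|^2}{5R^5}\Big\rangle\,.
\end{equation}

Write $X\simeq Y$ if $|X-Y|\le c\delta(h^2+|\nabla h|^2)$ pointwise on $\Sph$.
By (\ref{poincare}) this implies $\av X=\av Y+\OO(\delta D)$. We have
$$
\frac1R+\frac{2g}{R^3}=2-\frac h2-\frac1{1+h}\simeq1+\frac h2-h^2\,.
$$
Next, $f$ and $g$ are fixed smooth functions of $h$ which vanish at $h=0$ with
slopes $-\frac14$ and $\frac34$. So the remaining two terms in (\ref{exact}) are
$$
\simeq\ \frac{4h^2+|\nabla h|^2}{80}+\frac{81h^2+9|\nabla h|^2}{80}
=\frac{17}{16}\,h^2+\frac18\,|\nabla h|^2\,.
$$
Finally, the surface element is $\dd\nu=J\,\dd\omega$, where
\begin{align*}
J=R\sqrt{R^2+|\nabla h|^2}&\simeq1+2h+h^2+\tfrac12|\nabla h|^2\,,\\
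(1-h/4)^2J&\simeq1+\tfrac32h+\tfrac1{16}h^2+\tfrac12|\nabla h|^2\,.
\end{align*}
Taking means and using $\av h=0$, we obtain
\begin{align*}
\frac1{4\pi}\int_{\R^3}|\nabla u|^2\,\dd x&=1+\frac M{16}+\frac D8+\OO(\delta D)\,,\\
\frac1{4\pi}\int_\A u^2\,\dd\nu&=1+\frac M{16}+\frac D2+\OO(\delta D)\,,\\
\overline S=\av{J}^{1/2}&=1+\frac M2+\frac D4+\OO(\delta D)\,.
\end{align*}
By (\ref{alphac}) and (\ref{poincare}), therefore,
\begin{equation}
\label{deficit}
\alpha_c\overline S\ \le\ 1+\frac M2-\frac D8+\OO(\delta D)
\ \le\ 1-\frac D{40}+\OO(\delta D)\ \le\ 1-\frac D{50}\ <\ 1
\end{equation}
once $\delta$ is small enough. This proves the first assertion.

\medskip
\noindent\emph{The family $r=r_0(1+\epsilon\rho)$.} It remains to see that at
most one $\epsilon\in(0,\|\rho\|_\infty^{-1})$ gives a sphere. For such an
$\epsilon$, the product $(1+\epsilon\rho(\omega))(1+\epsilon\rho(-\omega))$ is
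independent of $\omega$ by the intersecting chords theorem. If this happened for
two values of $\epsilon$, both $\rho(\omega)+\rho(-\omega)$ and
$\rho(\omega)\rho(-\omega)$ would be constant. Then $\rho$ would take at most two
values and, being continuous, would be constant. \hfill$\blacksquare$

\begin{remark}
{\rm The boundary value $1-h/4$ is the best choice for deformations of degree
two, where $D=6M$. With $1-th$ in its place, the same computation gives the
second-order term $(4t^2-2t)M$ in the bound on $\alpha_c\overline S$. At
$t=\frac14$ this equals $-M/4$, the value found by the expansion in \cite{ef}.
At $t=0$ it vanishes, so a trial function constant inside $\A$, like the one in
Section~\ref{sec:capacity}, would not decide the question at this order.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An elongated surface}
\label{sec:global}

Exner and Fraas used long thin surfaces to show that (\ref{main}) is not a global
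inequality. Lemma~\ref{lem:picone} gives a quick way to verify this. Let $\A_L$
be a circular cylinder of radius one and length $L\ge2$, closed smoothly by two
caps whose shape does not depend on $L$. For every ball $B_t(x)$ we have
$\nu(\A_L\cap B_t(x))\le c\min(t^2,t,L)$, with $c$ depending only on the caps.
The single-layer potential
$$
U(x)=\frac1{4\pi}\int_{\A_L}\frac{\dd\nu(y)}{|x-y|}
=\frac1{4\pi}\int_0^\infty\frac{\nu(\A_L\cap B_t(x))}{t^2}\,\dd t
\le\frac{c\,(2+\ln L)}{4\pi}
$$
is positive and Lipschitz, and $-\Delta U=\nu$. The lemma gives
$\alpha_c\ge1/\sup U$. Since $\overline S\ge\sqrt{L/2}$, it follows that
$\alpha_c\overline S\to\infty$ as $L\to\infty$. This product is invariant under
dilations. Hence, for any prescribed area and any constant coupling $\alpha_0$,
a sufficiently elongated surface of that area has $\alpha_c>\alpha_0$ and
supports no bound state.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
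\end{document}
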